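\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{SubLemma}{SubLemma}[Lemma]
\newtheorem{SubSubLemma}{SubSubLemma}[SubLemma]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}
\title{Only Polynomial Invariants are Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cut a knot along a sphere into two tangles of $n$ arcs each. How large must a
vector space be, if a given knot invariant is to be the pairing of a vector
made from one tangle with a covector made from the other? We show that for a
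Vassiliev invariant the answer is a polynomial in $n$, and that for every other
knot invariant, over any field, it is at least $2^{n-1}$. Away from
characteristic $2$ this bound is attained by the sign of the Arf invariant and,
up to a scalar, by nothing else.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be an arbitrary invariant of oriented knots with values in a field
$\F$. Mark $2n$ points $p_1,q_1,\dots,p_n,q_n$ on the boundary of a ball in
$S^3$. An {\em inner tangle} $T$ consists of $n$ disjoint arcs in the ball,
running from $p_i$ to $q_i$. An {\em outer tangle} $S$ consists of $n$ disjoint
arcs outside it, running from $q_i$ to $p_{i+1}$ (indices modulo $n$). Then
$T\cup S$ is a knot, and we put
\[ r_n(V)=\operatorname{rank}\bigl(V(T\cup S)\bigr)_{T,S}
   \in\{0,1,2,\dots,\infty\}. \]
This is the least dimension of a vector space in which one can assign a vector
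to each $T$ and a covector to each $S$, so that their pairing is $V(T\cup S)$.
Skein theories, $R$-matrices, ribbon categories and the truncated Kontsevich
integral all compute knot invariants in this way, and $r_n(V)$ is a lower bound
for the size of any such theory that computes $V$. Here are our results.

\begin{theorem}\label{gap}
If $V$ is a Vassiliev invariant, then $r_n(V)$ is a polynomial function of
$n\geq1$. If $V$ is not a Vassiliev invariant, then $r_n(V)\geq 2^{n-1}$ for
every $n\geq1$.
\end{theorem}

\begin{theorem}\label{arf}
Suppose $\operatorname{char}\F\neq2$. The invariant $(-1)^{\Arf}$ is not a
Vassiliev invariant, and it has $r_n=2^{n-1}$ for all $n$. If $V$ is not a
Vassiliev invariant and $r_n(V)=2^{n-1}$ for a single $n\geq3$, then $V$ is a
scalar multiple of $(-1)^{\Arf}$.
\end{theorem}

\begin{theorem}\label{degree}
Let $V\neq0$ be a Vassiliev invariant of type exactly $m$, and let $d$ be the
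degree of the polynomial $r_n(V)$. Then $d\leq2\lfloor m/2\rfloor$. If
$\operatorname{char}\F=0$ then also $d\geq 2m/3$, and if moreover $V$ is
additive under connected sum then $d=2\lfloor m/2\rfloor$.
\end{theorem}

Most of this note is spent on theorem~\ref{gap}. The other two theorems are
proven in section~\ref{last}, with the same tools.

In~\cite{BN:Poly} Bar-Natan showed that an invariant of type $m$ is $O(N^m)$ on
knots with $N$ crossings and can be computed in $O(N^m)$ steps. The Gauss
diagram formulas of~\cite{GPV} give another proof, and~\cite{BBHS} lowers the
exponent in the running time to $\lceil m/2\rceil$. One would like a converse,
saying that whatever is cheap is of finite type. Bar-Natan mentions this
temptation in~\cite{BN:Handout} and points out that the Alexander polynomial
refutes it, and he and van der Veen have since found further polynomial time
invariants~\cite{BV}. Their tangle calculus is small, but its gluing rules are
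not linear. Theorem~\ref{gap} says that among linear theories the converse is
true, with an exponential gap to spare. So beyond finite type, a tangle
calculus of subexponential size {\em has} to be non-linear.

The spaces whose dimensions are the $r_n(V)$ come from the universal
construction of~\cite{BHMV}. In graph theory the corresponding matrices are
called connection matrices~\cite{FLS}, and exponential upper bounds on their
ranks characterize various partition functions, Lie algebra weight systems
among them~\cite{Schrijver,Whistler}. Vassiliev invariants have been
characterized before by their behavior under local
modifications~\cite{Goussarov} and along twist sequences~\cite{Eisermann}. We
know of no earlier characterization of them by size alone.

\begin{remark}
One value of $n$ suffices. Our proof shows that if $r_n(V)<2^{n-1}$ for some
$n$, then $V$ is of type less than $3n^3$.
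\end{remark}

\begin{remark}
Theorem~\ref{gap} also applies to yes-or-no questions about knots. A
non-constant rational Vassiliev invariant is unbounded, so the indicator
function of a non-trivial property of knots is never one. Suppose that one
person knows $T$ and another knows $S$. By the rank bound of~\cite{MS}, any
deterministic protocol by which they decide whether $T\cup S$ has the property
exchanges at least $n-1$ bits in the worst case.
\end{remark}

\begin{remark}
Our lower bounds concern the size of linear theories, and not the running time
of arbitrary algorithms. They do not decide whether Vassiliev invariants
separate knots or detect orientation.
\end{remark}

\section{The method of proof}\label{method}

We use long knots, which agree with the $x$-axis $\ell$ near infinity, and we
extend $V$ linearly. A singular knot or tangle stands for the usual alternating
sum of its resolutions~\cite{BN:Vassiliev}. Square brackets always mean
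$[x,y]=xy-yx$.

An {\em upper tangle} consists of disjoint arcs $t_0,\dots,t_p$, properly
embedded in the half space $z\geq0$, where $t_i$ runs from the left end to the
right end of an interval in $\ell$, called its {\em base}. The bases are
disjoint and numbered from left to right. Isotopies may slide them along
$\ell$. {\em Lower tangles}, with arcs $s_0,s_1,\dots$ in $z\leq0$, are defined
in the same way. An arc is {\em trivial} if it is just its base, pushed
slightly off $\ell$.

Given an upper tangle $T$ and a lower tangle $S$, a {\em shuffle} is a word $w$
that lists all their arcs once, with the $t$'s in order and the $s$'s in order.
Slide the bases until they are disjoint and ordered as in $w$, and replace each
base in $\ell$ by its arc. The two half spaces do not interfere, so the
resulting knot is well defined. Let $\pair{T,S,w}$ be the value of $V$ on it,
extended linearly in all three arguments.

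Let $Q_p$ be the span of the upper tangles with $p+1$ arcs, modulo those $x$
for which $\pair{x,S,w}=0$ for all $S$ and $w$. Regard the upper half space as
our ball. Each pair $(S,w)$ determines an outer tangle, and every outer tangle
arises from the {\em alternating} shuffle $s_0t_0s_1t_1\cdots t_ps_{p+1}$
(pull a point of one arc to infinity). Hence
\[ \dim Q_p=r_{p+1}(V). \]

For $1\leq i\leq p$, let $\partial_i:Q_p\to Q_{p-1}$ join $t_{i-1}$ to $t_i$
along $\ell$, and let $e_i:Q_{p-1}\to Q_p$ insert a trivial arc as the new
$t_i$. These maps are well defined, since pairing $\partial_iT$ or $e_iT$ with
$(S,w)$ is the same as pairing $T$ with some $(S,w')$. They satisfy
\[ \partial_ie_i=1,\qquad\text{and}\qquad
   \partial_i\partial_{j+1}=\partial_j\partial_i,\quad
   \partial_ie_{j+1}=e_j\partial_i\quad\text{for }i\leq j. \]
We now run the standard Dold--Kan argument. For $0\leq j\leq p$ let
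$Q_{p,j}\subset Q_p$ be the common kernel of $\partial_1,\dots,\partial_j$. For
$j<p$ the identities above show that $\partial_{j+1}$ maps $Q_{p,j}$ onto
$Q_{p-1,j}$, with section $e_{j+1}$. Therefore
\[ Q_{p,j}=Q_{p,j+1}\oplus e_{j+1}Q_{p-1,j}. \]
Starting from $Q_p=Q_{p,0}$ and applying this $p$ times, we get
\begin{equation}\label{DK}
  Q_p\cong\bigoplus_{k=0}^p Q_{k,k}^{\oplus\binom pk},
  \qquad\text{and so}\qquad
  r_n(V)=\sum_{k=0}^{n-1}\binom{n-1}k\nu_k,
\end{equation}
where $\nu_k=\dim Q_{k,k}$. Each copy of $Q_{k,k}$ is embedded by a composite
of $p-k$ of the maps $e_i$. Its elements are therefore combinations of tangles
in which at least $p-k$ of the arcs $t_1,\dots,t_p$ are trivial.

A {\em commutator word} is obtained from a shuffle by replacing some disjoint
pairs of adjacent letters $st$ by $[s,t]$. If an arc that occurs in one of the
commutators is trivial, its position is irrelevant and the pairing vanishes.
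So~\eqref{DK} has the following consequence.
\begin{itemize}
\item[$(*)$] If $\nu_k=0$, then $\pair{T,S,w}=0$ whenever $T$ has arcs
$t_0,\dots,t_k$ and each of $t_1,\dots,t_k$ occurs in a commutator of $w$.
\end{itemize}

So far nothing restricts the numbers $\nu_k$. The knot theory is all in the
next Lemma.

\begin{Lemma}\label{Main}
The numbers $\nu_k$ have the following properties.
\begin{enumerate}
\item If $V$ is of type $m$, then all $\nu_k$ are finite, and $\nu_k=0$ for
$k>2\lfloor m/2\rfloor$.
\item If $\nu_k=0$ for a single $k$, then $V$ vanishes on all knots with $3k^3$
double points.
\end{enumerate}
\end{Lemma}

Theorem~\ref{gap} follows at once. If $V$ is of type $m$, then by (1) the sum
in~\eqref{DK} is a polynomial in $n$ of degree at most $2\lfloor m/2\rfloor$.
If $V$ is not of finite type, then by (2) every $\nu_k$ is at least $1$, and
$r_n(V)\geq\sum_k\binom{n-1}k=2^{n-1}$. \qed

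\section{Proof of Lemma 1}

\subsection{The easy half.}
The proof of (1) is a count of chord ends, similar to the one behind
Goussarov's theorem in~\cite{Goussarov,BN:Bracelets}. Two singular tangles with
the same chord diagram differ by crossing changes. So if we choose one
representative for each chord diagram, then for any $j$ every tangle is a
combination of representatives with fewer than $j$ double points and of tangles
with $j$ double points. Taking $j=m+1$ shows that each $Q_p$ is finite
dimensional.

Now let $k>2\lfloor m/2\rfloor$ and $j=\lceil k/2\rceil$, so that $2j>m$. A
diagram with fewer than $j$ chords has fewer than $k$ chord ends. It misses one
of $t_1,\dots,t_k$, and we choose a representative in which that arc is
trivial. Do the same for lower tangles and the arcs $s_1,\dots,s_k$. Put
\[ w_k=s_0t_0[s_1,t_1]\cdots[s_k,t_k]s_{k+1}. \]
Then $\pair{T,S,w_k}=0$ for all $T$ and $S$, because each term in the
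expansions of $T$ and $S$ has either a trivial arc in a commutator or $2j$
double points.

Let $x\in Q_{k,k}$. In any term of $w_k$ other than the alternating one, let
$i$ be the first commutator that contributes $t_is_i$. Then $t_{i-1}$ and $t_i$
are adjacent, so the pairing with $x$ factors through $\partial_ix=0$. Thus $x$
pairs to zero with the alternating shuffle for every $S$, and $x=0$. \qed

\subsection{The other half, reduced to SubLemmas.}
If $\nu_0=0$ then $V=0$, so let $k\geq1$. Let $P_j\subset B_j$ be the pure and
full braid groups, and put $A_i=\sigma_i^2$. We regard $B_j$ as the subgroup of
$B_{j+1}$ that uses the first $j$ strands.

\begin{definition}
A {\em box} on a knot is an embedded cylinder $D^2\times[0,1]$ that meets the
knot in $j$ parallel upward strands, together with a {\em label} in $\Z P_j$. A
knot with several disjoint boxes stands for the combination of knots obtained
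by inserting the labels. To {\em open} a box is to insert its label and forget
the box.

A {\em Y-box} has three strands and the label $[A_1,A_2]$. Its first strand is
{\em free} and its second is a {\em pivot}. A {\em double box} has five strands
and a label $[x,[A_3,A_4]]$ with $x\in\Z P_3$. Its third and fourth strands are
both pivots.

A {\em $k$-configuration} is a knot with Y-boxes and double boxes, having $k$
pivots in total, such that some arc $\gamma$ of the knot contains all the free
strands and none of the pivots.
\end{definition}

\begin{remark}
The arc $\gamma$ is what makes the bound $2^{n-1}$ sharp. Statement $(*)$
allows only one arc of $T$ to lie outside the commutators, and all the free
strands will have to share it.
\end{remark}

\begin{SubLemma}\label{ToY}
A knot with $3M$ double points is an integer combination of knots with $M$
Y-boxes.
\end{SubLemma}

\begin{SubLemma}\label{ToConf}
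A knot with $k^3$ Y-boxes is an integer combination of $k$-configurations.
\end{SubLemma}

\begin{SubLemma}\label{Kill}
If $\nu_k=0$, then $V$ vanishes on all $k$-configurations.
\end{SubLemma}

Applying these in turn, with $M=k^3$, gives part (2) of Lemma~\ref{Main}. \qed

\begin{remark}
SubLemma~\ref{ToY} says that Stanford's delta finite-type invariants of
knots~\cite{Stanford} are Vassiliev invariants. As we recall, a comparison of
this kind is attributed to Habiro and Stanford in~\cite{Ohtsuki}. We claim no
novelty for it, and include a proof for completeness.
\end{remark}

\subsection{Proofs of the SubLemmas.}
Let $I_j$ be the kernel of $\Z P_j\to\Z[P_j^{\rm ab}]$. The group $P_3$ is
generated by $A_1$, $A_2$ and its center, so $I_3$ is the two-sided ideal
generated by $[A_1,A_2]$. A box labeled $\beta x\beta'$, with $\beta,\beta'$
braids, may be shrunk to a box labeled $x$. We will use three facts.
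\begin{enumerate}
\item[(a)] A knot with a box labeled in $I_j$ is a combination of knots with a
Y-box in its place, and a label in $I_j^2$ gives two Y-boxes. This is because
abelianizing the three-strand subgroups of $P_j$ abelianizes $P_j$
(see~\cite[proof of Theorem~C]{NS}), so that $I_j$ is spanned by elements
$\beta[A_1,A_2]\beta'$.
\item[(b)] We may assume that the knot visits the three strands of a Y-box in
any order we like. Indeed, write its label $y$ as
$\beta(\beta^{-1}y\beta)\beta^{-1}$ with $\beta\in B_3$. The middle factor lies
in $I_3$, so it is a combination of elements $gyg'$ with $g,g'$ pure.
\item[(c)] The difference of two string links with the same pairwise linking
numbers is a combination of string links with one Y-box. Such string links are
related by delta moves (\cite[Theorem~C]{NS}, extending~\cite{MN}), and a delta
move can be realized as the insertion of a three-strand pure braid
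commutator~\cite[proof of Proposition~3.2]{Stanford}. In particular, a knot
invariant that vanishes on all knots with a Y-box is constant.
\end{enumerate}

The proof of SubLemma~\ref{ToY} rests on a computation with five strands.

\setcounter{SubLemma}{1}
\begin{SubSubLemma}\label{Five}
Let $h=[y,A_3]$ with $y\in I_3$, and let $g\in P_5$ have linking number zero
between any two of its first four strands. Then $[h,g]\in I_5^2$.
\end{SubSubLemma}

\begin{proof}
The quotient $I_5/I_5^2$ is a bimodule over the commutative ring
$\Z[P_5^{\rm ab}]$. Conjugation by a pure braid is thus a bimodule automorphism
of it, and depends only on linking numbers. For $i\leq4$ let $g_i$ be a pure
braid whose only non-zero linking number is $1$, between strands $i$ and $5$.
It is enough to show that each $g_i$ fixes the class of $h$.

We may take $g_4=A_4$. It commutes with $y$, and $h$ lies in the sub-bimodule
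generated by $y$, so $g_4$ fixes $h$. Next, since $I_3$ is generated by
$[A_1,A_2]$, the class of $h$ lies in the sub-bimodule generated by
\[ [[A_1,A_2],A_3]=[A_1,[A_2,A_3]], \]
and hence in the one generated by $[A_2,A_3]$. We may choose $g_1$ to commute
with $A_2$ and $A_3$, so $g_1$ fixes $h$. Conjugation by $\sigma_1$ preserves
$I_3$ and $A_3$ and exchanges the classes of $g_1$ and $g_2$, so $g_2$ fixes
$h$ too. Finally, the braid in which strand $5$ circles the other four commutes
with $P_4$ and has the linking numbers of $g_1g_2g_3g_4$. So $g_3$ fixes $h$ as
well.
\end{proof}

\begin{proof}[Proof of SubLemma~\ref{ToY}]
Call a two-strand box labeled $A_1-1$ a {\em C-box}, and a four-strand box
labeled $[y,A_3]$, with $y\in I_3$, an {\em H-box}. Give C-, Y- and H-boxes the
weights $1$, $2$ and $3$. We claim that a knot with boxes of these kinds, at
least one of them a C-box, is a combination of such knots with fewer C-boxes
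and no smaller total weight.

The claim suffices. A double point is a C-box, as
$\sigma_1-\sigma_1^{-1}=\sigma_1^{-1}(A_1-1)$. So we start with weight $3M$,
and after removing all C-boxes we have at least $M$ boxes of kinds Y and H. Use
(a) to turn the H-boxes into Y-boxes, and open any surplus.

To prove the claim, let $X$ be the given knot with one C-box erased. The boxes
of $X$ cut the knot into arcs. For two such arcs $\alpha,\beta$, let
$X_{\alpha\beta}$ be $X$ with a C-box added, one strand lying on $\alpha$ and
the other on $\beta$. The given knot is of this form. We work modulo knots that
have the boxes of $X$ and one more Y-box, as these are allowed by the claim.

Join the boxes of $X$ and a neighborhood of infinity by thin tubes to form a
ball. What remains outside is a string link. Inserting $A_1$ raises the linking
number of $\alpha$ and $\beta$ by one if $\alpha\neq\beta$, and changes no
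linking number if $\alpha=\beta$. By (c), then, $X_{\alpha\beta}$ does not
depend on where the C-box is placed, and $X_{\beta\beta}\equiv0$. By
telescoping, it remains to treat $X_{\alpha\beta}-X_{\alpha'\beta}$, where
$\alpha$ and $\alpha'$ are separated by a single strand of some box.

Say this box has $j$ strands. Conjugate its label by a braid so that the
separating strand is the last, and call the new label $x$. Pull a piece of
$\beta$ alongside the box to serve as strand $j+1$, and place the two C-boxes
just below and just above $x$. The difference is then a knot in which the old
box and the C-box have merged into one box labeled $\pm[x,A_j]$. If the old box
was a C-box, this is a Y-box. If it was a Y-box, this is an H-box. If it was an
H-box, the label lies in $I_5^2$ by SubSubLemma~\ref{Five}, and (a) gives two
Y-boxes. In each case the total weight is unchanged and there are fewer
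C-boxes.
\end{proof}

\begin{proof}[Proof of SubLemma~\ref{ToConf}]
By (b) we may assume that the knot visits the free strand of each box first and
its pivot last. The part of the knot between these two visits is an interval.
If $k$ of the $k^3$ intervals have a common point, keep their boxes and open
the others. All remaining free strands precede all remaining pivots, and we
have a $k$-configuration.

Otherwise the intervals can be colored with fewer than $k$ colors so that
intervals of one color are disjoint (color them greedily from left to right).
Keep $k^2$ boxes with disjoint intervals, open the others, and divide the kept
boxes into $k$ consecutive groups of $k$. Within each group we try to move the
free strands to the front, one step at a time.

Suppose the free strand of one box directly follows a non-free strand of
another. Shrink the arc between them, and conjugate the label of the other box
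so that the strand in question is its third. The two boxes then form a single
five-strand box labeled $x[A_3,A_4]$, with $x\in\Z P_3$ a conjugate of
$[A_1,A_2]$. Now
\[ x[A_3,A_4]=[A_3,A_4]x+[x,[A_3,A_4]]. \]
The first term has two Y-boxes again, with the order of the two visits
exchanged, and we continue with it. The second term has a double box. There we
open the other boxes of the group and leave the group alone.

When this ends, each term is of one of two kinds. Either in some group all $k$
free strands have reached the front, and opening the other groups gives a
$k$-configuration. Or every group has produced a double box, and we keep
$\lceil k/2\rceil$ of these. For even $k$ this is a $k$-configuration, with any
short arc as $\gamma$. For odd $k$, expand the outer commutator in one double
box. This leaves a Y-box in its place, whose free strand serves as $\gamma$.
\end{proof}

\begin{proof}[Proof of SubLemma~\ref{Kill}]
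By linearity we may assume that the $x$ in each double box is a single pure
braid. Picture the strands of each box as standing in a row. The {\em slab} of
a Y-box is the part of it between two parallel vertical walls, through strands
$1$ and $2$. The slab of a double box lies between walls through strands $3$
and $4$.

Draw $A_2$ (in a double box, $A_4$) in the middle third of the box and entirely
to the right of the slab. Draw $x$ in the middle third and entirely to the left
of the slab. Draw $A_1$ (in a double box, $A_3$) as a clasp between two
fingers that reach into the slab from its two walls. Each pivot then runs up a
wall, except for one excursion out of the slab in the middle third and one
finger into the slab. The two terms of $[A_1,A_2]$, and the four terms of
\[ [x,[A_3,A_4]]=xA_3A_4-xA_4A_3-A_3A_4x+A_4A_3x, \]
are obtained by attaching the finger on each pivot either below or above its
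excursion. Moving one finger changes the sign of the term.

Let $\Omega$ be the union of the slabs and a thin neighborhood of $\gamma$. The
slab of each Y-box meets this neighborhood once, along its free strand, and the
other slabs miss it. So $\Omega$ is a disjoint union of balls. Join these by
thin tubes that miss the knot, to make $\Omega$ a single ball. The knot passes
through its interior in exactly $k+1$ arcs: the arc $t_0=\gamma$, which
includes the fingers on the free strands, and the fingers $t_1,\dots,t_k$ on
the pivots.

On the sphere $\partial\Omega$ choose an oriented simple closed curve that
passes through the two ends of $\gamma$ and up the $k$ vertical segments
occupied by the pivots, in the order in which the knot visits them. Identify
$\Omega$ with the upper half space and this curve with $\ell$, with infinity
just before $\gamma$. The $k$ excursions and the remaining arcs of the knot
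form a lower tangle $S$. The value of $V$ on our configuration is then
$\pm\pair{T,S,w}$, where in $w$ each of $t_1,\dots,t_k$ is in a commutator with
the excursion on its pivot. It vanishes by $(*)$.
\end{proof}

\section{Proofs of theorems 2 and 3}\label{last}

\subsection{The Arf invariant attains the bound.}
Put $\epsilon=(-1)^{\Arf}$. Take the singular knot whose two resolutions are a
trefoil and the unknot. On the connected sum of $j$ copies of it, $\epsilon$
takes the value $\pm2^j\neq0$. So $\epsilon$ is not of finite type, and
$r_n(\epsilon)\geq2^{n-1}$.

On the other hand, $\Arf$ is the second Conway coefficient modulo $2$. It is of
type $2$, and its weight system is $1$ on two crossing chords and $0$ on two
disjoint ones. Fix an inner tangle $T_0$ and an outer tangle $S_0$. For each
$T$ choose crossing changes leading from $T_0$ to $T$, and similarly for each
$S$. Each crossing change determines a chord, and
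\[ \Arf(T\cup S)+\Arf(T\cup S_0)+\Arf(T_0\cup S)+\Arf(T_0\cup S_0) \]
counts modulo $2$ the crossings between chords of $T$ and chords of $S$. Two
chords cross exactly when an end of the first precedes an end of the second an
odd number of times. So the count depends on $T$ only through the parities of
the numbers of chord ends on its $n$ arcs, and these parities sum to zero. Up
to sign, the matrix $\epsilon(T\cup S)$ therefore has at most $2^{n-1}$
different rows. \qed

\subsection{Nothing else does.}
Let $V$ be as in the last sentence of theorem~\ref{arf}. By~\eqref{DK} and
Lemma~\ref{Main} we have $\nu_0=\nu_1=\nu_2=1$, and so $r_1=1$, $r_2=2$ and
$r_3=4$. We may assume that $\F$ is algebraically closed. Since $r_1=1$, we can
rescale $V$ so that it is $1$ on the unknot and multiplicative under connected
sum.

For an $n$-strand string link $x$ put $\delta=\sigma_1\cdots\sigma_{n-1}$ and
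$\theta x=\delta x\delta^{-1}$, and let $\phi(x)$ be the value of $V$ on the
closure of $x\delta$. Then
\[ \phi(xy)=\phi(y\,\theta x),\qquad \phi\circ\theta=\phi. \]
Hence the left and right radicals of the form $\phi(xy)$ agree and form a
two-sided ideal. The quotient $E_n$ of the algebra of string links is a
Frobenius algebra of dimension $r_n$, with Nakayama automorphism $\theta$.

In $E_3$ put $a=\sigma_1^2$, $b=\theta a=\sigma_2^2$ and $c=\theta b$. The full
twist $\zeta=\delta^3=cab$ is central, so $\theta^3=1$. Adding a strand maps
$E_2$ to $E_3$, so $a$ satisfies a quadratic equation. Also $ab\neq ba$, for
otherwise $V$ would be constant by (b) and (c).

{\em Step 1: $1,a,b,c$ form a basis of $E_3$.} Closing the third strand of
$x\delta$ and removing a factor $\sigma_1$ defines a linear map $E_3\to E_2$.
As $b\delta=\delta a$ and $c\delta=\sigma_1\sigma_2^3$, it sends $a$ and $b$ to
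$\sigma_1^2$, and it sends $1$ and $c$ to scalars. Here $\sigma_1^2$ is not a
scalar, because $ab\neq ba$. So a relation
$\lambda_0+\lambda_1a+\lambda_2b+\lambda_3c=0$ forces $\lambda_1+\lambda_2=0$.
Applying $\theta$ gives $\lambda_2+\lambda_3=\lambda_3+\lambda_1=0$ as well.
Since $\operatorname{char}\F\neq2$, the relation is trivial.

{\em Step 2: $E_3$ is the algebra of $2\times2$ matrices.} If not, all its
simple modules are one dimensional. In a Frobenius algebra a one dimensional
projective module is also injective, and so splits off as a block. Local
algebras of dimension at most $3$ are commutative. So the non-commutative
algebra $E_3$ is a single block, which is either local or has two
indecomposable projectives, both of dimension $2$. In the second case the
Nakayama permutation exchanges the two simple modules, contradicting
$\theta^3=1$.

In the local case the radical $J$ has $\dim J/J^2=2$, $\dim J^2=1$ and $J^3=0$.
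Write $a=\lambda(1+x)$ with $x\in J$, and put $y=\theta x$ and $u=\theta y$.
The quadratic equation gives $x^2=y^2=u^2=0$. As $xy\neq yx$, the elements
$x,y$ span $J/J^2$, and every central element of $J$ lies in $J^2$. Since
$\zeta$ is central we get $x+y+u\in J^2$, and thus $xy+yx=u^2=0$. Hence $xy$
spans $J^2$. But $\phi(xy)=\phi(y\,\theta x)=\phi(y^2)=0$, so $\phi$ vanishes
on a non-zero ideal. This is impossible.

{\em Step 3: $ab=-ba$.} Now $\zeta$ is a non-zero scalar $\omega$, and $a,b$
generate $E_3$. For odd $j$ let $\tau_j$ be the value of $V$ on the $(2,j)$
torus knot. The closure of $b^ja^i\delta$ is a connected sum, so
$\phi(b^ja^i)=\tau_{2i+1}\tau_{2j+1}$. By the Cayley--Hamilton theorem,
\[ \tau_{j+2}=(\tr a)\,\tau_j-(\det a)\,\tau_{j-2}. \]
We have $\tau_{\pm1}=1$. The closures of $c\delta$ and
$\zeta^{-1}\delta=\delta^{-2}$ are the two trefoils, so
$\tau_3=\phi(\zeta b^{-1}a^{-1})=\omega$ and $\tau_{-3}=\omega^{-1}$. The
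recursion at $j=\pm1$ reads
\[ \omega=\tr a-\det a,\qquad 1=\tr a-\omega^{-1}\det a, \]
and it follows that $(\omega-1)\tr a=0$.

Suppose $\omega=1$. Then all $\tau_j=1$, so $\phi(b^ja^i(a-1))=0$ for all
$i,j$. When $a$ and $b$ generate the $2\times2$ matrices, $1,a,b,ba$ span them.
So $a=1$, which is false. Hence $\tr a=0$, and also $\tr b=\tr c=0$. Then
$ab=\omega c^{-1}$ is traceless too, and $ab+ba=\tr(ab)=0$.

Thus replacing $A_1A_2$ by $A_2A_1$ changes the sign of $V$, in any box whose
strands are visited in the same cyclic order as in the closure of $\delta$. The
same is true of $\epsilon$, which satisfies the same hypotheses. By (b) the
product $V\epsilon$ vanishes on all knots with a Y-box, and by (c) it is
constant. \qed

\subsection{The degree.}
We prove theorem~\ref{degree}. By~\eqref{DK}, $d$ is the largest $k$ with
$\nu_k\neq0$, so the upper bound is part (1) of Lemma~\ref{Main}. Also
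by~\eqref{DK}, each $Q_p$ is spanned by tangles with at most $d$ non-trivial
arcs among $t_1,\dots,t_p$. So $\pair{T,S,w}=0$ whenever $w$ has more than $d$
commutators that do not involve $t_0$.

Let $\operatorname{char}\F=0$, and let $W\neq0$ be the degree $m$ weight system
of $V$, extended to trivalent diagrams by the $STU$
relation~\cite{BN:Vassiliev}. A {\em $j$-gon} is a diagram consisting of a
cycle with $j$ internal vertices, each joined to the line by a leg, in any
order. Ng proved that for $j>2$ the diagrams of degree $j$ are spanned, modulo
$2$-torsion, by $j$-gons and products~\cite[Theorem~1.2]{Ng}. Over $\F$ this is
clear for $j=2$ as well. Since $W$ vanishes on diagrams with an isolated chord,
it is non-zero on a product of $j_i$-gons, with $j_i\geq2$ and $\sum j_i=m$. If
$V$ is additive then $W$ vanishes on products, and there is just one factor.

Let $j$ be odd. Reversing the order of the vertices on the cycle of a $j$-gon
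changes its sign, by antisymmetry. The reversal is a sequence of adjacent
transpositions. By $IHX$, each of them changes the diagram by one with a cycle
of length $j-1$ and a forked leg. By $STU$, such a diagram is the difference of
two diagrams that each consist of a $(j-1)$-gon and a chord. So the $j$-gon is
a combination of diagrams of this last kind. We conclude that $W(D)\neq0$ for
some diagram $D$ made of chords and even polygons, in which the polygons have
\[ L=\sum_i2\lfloor j_i/2\rfloor \]
legs in total.

Call the edges of each polygon upper and lower alternately, and call all the
chords lower. Apply $STU$ at each of the $L$ legs. The edges of the polygons
become chords, and each leg becomes the commutator of an upper chord end and a
lower one. Choose a singular upper tangle $T$ with a trivial arc $t_0$, one
further arc for each upper chord end, and one double point for each upper
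chord. Choose $S$ similarly. Then $W(D)=\pm\pair{T,S,w}$ for a word $w$ with
$L$ commutators, and so $d\geq L$. Finally, $L\geq2m/3$ always, and
$L=2\lfloor m/2\rfloor$ if $V$ is additive. \qed

\begin{remark}
The lower bound $2m/3$ is attained. The additive invariant $v_3$ of type $3$
has $d=2$, and ranks are submultiplicative under pointwise products. So
$v_3^j$, which is of type $3j$, has $d=2j$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BN:Vassiliev} D.~Bar-Natan, {\em On the Vassiliev knot invariants},
Topology {\bf 34} (1995) 423--472.

\bibitem{BN:Poly} D.~Bar-Natan, {\em Polynomial invariants are polynomial},
Math. Res. Lett. {\bf 2} (1995) 239--246, arXiv:q-alg/9606025.

\bibitem{BN:Bracelets} D.~Bar-Natan, {\em Bracelets and the Goussarov
filtration of the space of knots}, arXiv:math/0111267.

\bibitem{BN:Handout} D.~Bar-Natan, lecture handout on polynomial time knot
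polynomials,
\url{https://www.math.utoronto.ca/drorbn/Talks/Portfolio/PortfolioPage094.pdf}.

\bibitem{BBHS} D.~Bar-Natan, I.~Bar-Natan, I.~Halacheva and N.~Scherich,
{\em Computing finite type invariants efficiently}, arXiv:2408.15942.

\bibitem{BV} D.~Bar-Natan and R.~van der Veen, {\em A polynomial time knot
polynomial}, Proc. Amer. Math. Soc. {\bf 147} (2019) 377--397.

\bibitem{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum and P.~Vogel,
{\em Topological quantum field theories derived from the Kauffman bracket},
Topology {\bf 34} (1995) 883--927.

\bibitem{Eisermann} M.~Eisermann, {\em A geometric characterization of
Vassiliev invariants}, Trans. Amer. Math. Soc. {\bf 355} (2003) 4825--4846.

\bibitem{FLS} M.~Freedman, L.~Lov\'asz and A.~Schrijver, {\em Reflection
positivity, rank connectivity, and homomorphism of graphs}, J. Amer. Math. Soc.
{\bf 20} (2007) 37--51.

\bibitem{Goussarov} M.~Goussarov, {\em Interdependent modifications of links
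and invariants of finite degree}, Topology {\bf 37} (1998) 595--602.

\bibitem{GPV} M.~Goussarov, M.~Polyak and O.~Viro, {\em Finite type invariants
of classical and virtual knots}, Topology {\bf 39} (2000) 1045--1068.

\bibitem{MS} K.~Mehlhorn and E.~M.~Schmidt, {\em Las Vegas is better than
determinism in VLSI and distributed computing}, Proc. 14th ACM Symposium on
Theory of Computing (1982) 330--337.

\bibitem{MN} H.~Murakami and Y.~Nakanishi, {\em On a certain move generating
link-homology}, Math. Ann. {\bf 284} (1989) 75--89.

\bibitem{NS} S.~Naik and T.~Stanford, {\em A move on diagrams that generates
S-equivalence of knots}, arXiv:math/9911005.

\bibitem{Ng} K.~Y.~Ng, {\em Groups of ribbon knots}, Topology {\bf 37} (1998)
441--458, arXiv:q-alg/9502017.

\bibitem{Ohtsuki} T.~Ohtsuki (ed.), {\em Problems on invariants of knots and
3-manifolds}, arXiv:math/0406190.

\bibitem{Schrijver} A.~Schrijver, {\em Connection matrices and Lie algebra
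weight systems for multiloop chord diagrams}, arXiv:1412.6932.

\bibitem{Stanford} T.~Stanford, {\em Braid commutators and delta finite-type
invariants}, arXiv:math/9907071.

\bibitem{Whistler} W.~Whistler, {\em Mixed partition functions are exactly the
graph parameters of exponentially bounded edge-connection rank},
arXiv:2607.27198.

\end{thebibliography}
\end{document}
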